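\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cl}{\mathop{\rm cl}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\ZB}{{\rm ZB}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\newenvironment{bew}{\par\noindent Proof:}{\hfill$\Box$\par\medskip}
\newtheorem{bem}{Remark}
\newtheorem{satz}{Proposition}
\newtheorem{de}[satz]{Definition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{theo}[satz]{Theorem}

\begin{document}

\title{A short proof of the structure theorem for the\\
Ariki-Koike-Birman-Murakami-Wenzl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the generic cyclotomic Birman-Murakami-Wenzl
algebra is semi-simple, coincides with its tangle algebra and has a faithful
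Markov trace. The weights of the trace are never computed. A determinant
counts those that are non-zero and shows that none is missing.
\end{abstract}

\section{Introduction}

Many quantum invariants of links come from Markov traces on finite
dimensional quotients of braid group algebras. For links in a solid torus the
relevant group is the braid group $\ZB_n$ of Coxeter type B. It is obtained
from Artin's group on $X_1,\ldots,X_{n-1}$ by adjoining a generator $Y$ with
\[
X_1YX_1Y=YX_1YX_1,\qquad YX_i=X_iY\quad(i>1).
\]
In pictures, $Y$ leads the first strand once around a fixed axis. A quadratic
relation for the $X_i$ and a relation of degree $k$ for $Y$ give the
Ariki-Koike algebra \cite{AK}. H\"aring-Oldenburg \cite{HO} replaced the
quadratic relation by the relations of Birman, Wenzl and Murakami
\cite{BW,Mu}. The result is now called the cyclotomic BMW algebra.

The structure theorem of \cite{HO} states that over the generic field this
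algebra is semi-simple and isomorphic to its graphical version. It also gives
the Bratteli diagram and asserts that the Markov trace is faithful. The
original argument has gaps (see \cite{WY}), and the complete proofs are long.
Goodman and Hauschild Mosley use Wenzl's induction \cite{We}. They rely on the
isomorphism theorem for the affine algebra \cite{GH0} and on a straightening
procedure for tangles \cite{GH1}, and in \cite{GH2} they compute the weights
of the trace by a recursion that goes back to \cite{Na,BB}. Wilcox and Yu
\cite{WY} construct a spanning set of $k^n(2n-1)!!$ words and compare with the
cyclotomic Brauer algebra. Rui and Xu \cite{RX} construct seminormal
representations, and Gao, Rui and Song \cite{GRS} prove a basis theorem for
the whole tangle category. These papers also treat more general ground rings,
which we do not. In the recent axiomatic form of Wenzl's induction \cite{GW},
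faithfulness of the generic trace is one of the axioms.

Our proof keeps this induction and is closest to \cite{GH2}. It needs no basis
of the algebra, no classical limit and no formula for the weights. The main
idea is to count the non-zero weights. Fix a $k$-tuple $\mu$ of Young diagrams.
Its neighbours of non-zero weight index a basis of a module for two strands.
On this module a determinant gives
\[
\#\{\mbox{larger neighbours of non-zero weight}\}-
\#\{\mbox{smaller ones}\}=k.
\]
The smaller neighbours all have non-zero weight by induction. Since $\mu$ has
exactly $k$ more addable than removable boxes, the larger ones do too. For
empty $\mu$ the determinant identity is a weak form of a known constraint on
the parameters (\cite[Section 3]{RX}, see also \cite{SW}). Looking at two
strands above each vertex of a Bratteli diagram is an idea of Okounkov and
Vershik \cite{OV}. As far as we know, the counting argument is new.

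Sections \ref{defsec} and \ref{aksec} recall the algebra and its Ariki-Koike
quotient, and section \ref{twosec} describes the ground field. Section
\ref{wordsec} replaces the normal form for words by a short computation in
the quotient. Section \ref{trsec} constructs the trace along the lines of
\cite{GH1}. The structure theorem is stated and proved in section
\ref{mainsec}. We quote two results, both of which \cite{HO} uses as well:
the theorem of Ariki and Koike (Theorem \ref{ak}) and Turaev's description of
the skein algebra of the solid torus (Theorem \ref{turaev}).

\medskip
{\em Algebraic preliminaries}:

Let $K$ be a field with non-zero elements $\lambda$, $q$ and
$\delta=q-q^{-1}$.

\begin{lemma}\label{detlem}
Let $X,y,e$ be operators on a finite dimensional space $M$ such that $e$ has
rank one and
\[
Xe=\lambda e,\qquad X-X^{-1}=\delta(1-e),\qquad (Xy)^2=1.
\]
Then $\lambda\det y\in\pm q^{\ZZ}$.
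\end{lemma}
\begin{bew}
On the line $eM$ the operator $X$ is $\lambda$. On $M/eM$ it satisfies
$(X-q)(X+q^{-1})=0$. Hence $\det X\in\pm\lambda q^{\ZZ}$, while
$\det X\det y=\pm1$.
\end{bew}

The second lemma is Jones' basic construction, as used in \cite{We}. A trace
is called faithful if the form $\tr(ab)$ is nondegenerate.

\begin{lemma}\label{jones}
Let $A\subset B$ be split semi-simple algebras and $\tr$ a trace that is
faithful on both. Define $\epsilon:B\to A$ by $\tr(a\epsilon(b))=\tr(ab)$ for
$a\in A$, and regard $B$ as a right $A$-module. Then
\[
B\otimes_AB\to\End_A(B),\qquad b\otimes b'\mapsto(c\mapsto b\,\epsilon(b'c))
\]
is bijective. The algebra $\End_A(B)$ is split semi-simple, and
$U\mapsto B\otimes_AU$ is a bijection from the simple $A$-modules to its
simple modules. If $\pi\in A$ is a minimal idempotent of type $U$, then
$c\mapsto\pi\epsilon(c)$ is a minimal idempotent of type $B\otimes_AU$.
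\end{lemma}
\begin{bew}
Faithfulness on $A$ shows that $\epsilon$ is an $A$-bimodule map fixing $A$,
and that composition with $\tr$ identifies $\Hom_A(B,A)$ with $\Hom_K(B,K)$.
Faithfulness on $B$ then shows that $b'\mapsto\epsilon(b'\,\cdot\,)$ is an
isomorphism $B\to\Hom_A(B,A)$. As $B$ is projective,
$B\otimes_A\Hom_A(B,A)=\End_A(B)$. The rest is Morita theory, since $A$ is a
direct summand of $B$ and $c\mapsto\pi\epsilon(c)$ projects onto the simple
module $\pi A$.
\end{bew}

\section{The definition of the algebra}\label{defsec}

Fix $k\geq1$. Let $x,\lambda,\kappa,\delta,p_0,\ldots,p_{k-1}$ be non-zero
elements of $K$ with $(1-x)\delta=\lambda-\lambda^{-1}$, and let
$A_1,\ldots,A_{k-1}\in K$. Put $A_0=x$ and $f(t)=\prod_i(t-p_i)$.

\begin{de}[\cite{HO}]
The algebra $B_n={\rm BB}^k_n(K)$ has generators $Y$ and $X_i,e_i$ for
$1\leq i<n$. The relations are those of $\ZB_n$, the relations
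$e_ie_j=e_je_i$ for $|i-j|>1$, and, for $|i-j|=1$ and $0<m<k$,
\begin{gather*}
X_i^{-1}=X_i-\delta+\delta e_i,\qquad X_ie_i=e_iX_i=\lambda e_i,\qquad
e_i^2=xe_i,\\
e_iX_j^{\pm1}e_i=\lambda^{\mp1}e_i,\qquad e_ie_je_i=e_i,\qquad
e_iX_jX_i=X_j^{\pm1}X_i^{\pm1}e_j,\\
YX_1Ye_1=\kappa e_1,\qquad f(Y)=0,\qquad e_1Y^me_1=A_me_1.
\end{gather*}
We put $B_0=K$. Inside $B_n$, the symbol $B_m$ for $m<n$ denotes the image
of $B_m$.
\end{de}

We assume that $K$ contains $q$ and $\sigma$ with $q-q^{-1}=\delta$ and
$\sigma^2=\lambda\kappa$. Remark \ref{descent} returns to the field without
these roots. Replacing $Y,p_i,A_m$ by $Y/\sigma,p_i/\sigma,A_m/\sigma^m$, we
arrange from now on that
\[
\kappa=\lambda^{-1}.
\]

Since $\delta\neq0$, both $e_i$ and $X_i^{-1}$ are polynomials in $X_i$. For
$|i-j|=1$ we have
\begin{equation}\label{xxe}
X_j^{\pm1}X_i^{\pm1}e_j=e_ie_j,
\end{equation}
because the left side equals
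$X_j^{\pm1}X_i^{\pm1}e_je_ie_j=e_iX_jX_ie_ie_j=\lambda e_iX_je_ie_j$.
Reversal of words is an anti-automorphism of $B_n$. Indeed, the reversed
relations follow from the given ones because $X_jX_i$ conjugates $e_j$ to
$e_i$ and $X_1YX_1Y$ commutes with $e_1$.

Put $y_1=Y$, $y_{i+1}=X_iy_iX_i$, $z_n=y_1\cdots y_n$ and $z_0=1$. By the
usual identities in $\ZB_n$, the element $y_n$ commutes with $B_{n-1}$ and
$z_n$ is central in $B_n$. Moreover
\begin{equation}\label{yye}
y_ny_{n+1}e_n=e_n,\qquad\mbox{and hence}\qquad z_{n+1}e_n=z_{n-1}e_n.
\end{equation}
For $n=1$ this is the relation $YX_1Ye_1=\lambda^{-1}e_1$. The induction step
follows from (\ref{xxe}):
\[
y_{n+1}y_{n+2}e_{n+1}=X_nX_{n+1}\,y_ny_{n+1}\,X_{n+1}X_ne_{n+1}
=X_nX_{n+1}e_ne_{n+1}=e_{n+1}.
\]

\section{Relation to the Ariki-Koike algebra}\label{aksec}

Let $I_n\subset B_n$ be the ideal generated by $e_{n-1}$, with $I_0=I_1=0$.
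It contains all $e_i$, since they are conjugate. So $H_n=B_n/I_n$ is the
Ariki-Koike algebra, the quotient of $K\ZB_n$ by $X_i^2=\delta X_i+1$ and
$f(Y)=0$.

Let $\nu=(\nu^0,\ldots,\nu^{k-1})$ be a $k$-tuple of Young diagrams with
$|\nu|$ boxes in total. Define $c_\nu$ as the product of $p_iq^{2(s-r)}$ over
all its boxes, where the box lies in row $r$ and column $s$ of $\nu^i$. Thus
$c_\nu$ is a monomial of total degree $|\nu|$ in the $p_i$.

\begin{theo}[{\cite[Section 3]{AK}}]\label{ak}
Let $q,p_0,\ldots,p_{k-1}$ be algebraically independent over $\mathbb{Q}$.
\begin{enumerate}
\item $H_n$ is spanned by the elements $X_wy_1^{m_1}\cdots y_n^{m_n}$, where
$m_i\geq0$ and $X_w$ is the positive braid of a reduced word for $w\in S_n$.
\item $H_n$ is split semi-simple. Its simple modules $V_{n,\nu}$ are indexed
by the tuples with $|\nu|=n$, and $z_n$ acts on $V_{n,\nu}$ as $c_\nu$.
\item The restriction of $V_{n,\nu}$ to $H_{n-1}$ is the direct sum of the
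$V_{n-1,\mu}$, where $\mu$ arises from $\nu$ by removing a box.
\end{enumerate}
\end{theo}

\section{Two strands and the ground field}\label{twosec}

The element $y_1y_2=X_1YX_1Y$ commutes with $Y$ and fixes $e_1$. Therefore
\begin{equation}\label{rec}
YX_1Y\cdot Y^je_1=(X_1-\delta+\delta e_1)Y^je_1\qquad(j\in\ZZ).
\end{equation}
This constrains the parameters. Let $V=K[Y]/(f(Y))$ and let $\omega:V\to K$ be
the linear form with $\omega(Y^j)=A_j$ for $0\leq j<k$. We define
$A_j=\omega(Y^j)$ for all $j\in\ZZ$. Let $e$ be the rank one operator
$v\mapsto\omega(v)1$ on $V$.

\begin{de}
The parameters are {\em consistent} if there is an operator $X$ on $V$ with
\begin{equation}\label{cons}
X1=\lambda,\qquad YXY=X-\delta+\delta e.
\end{equation}
\end{de}

On $1,Y,\ldots,Y^{k-2}$ the second equation merely defines $X$ by recursion.
On the remaining basis vector $Y^{-1}$ it imposes $k$ conditions. Up to our
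rescaling, these are the generators of the ideal $c$ in
\cite[Section 4]{HO}. Iterating (\ref{cons}) gives, in $V$,
\begin{equation}\label{xyj}
XY^j=\lambda Y^{-j}+\delta\sum_{s=1}^{j}(A_{j-s}Y^{-s}-Y^{j-2s})
\qquad(j\geq0).
\end{equation}

Consider the complex variety that these $k$ conditions and
$(1-x)\delta=\lambda-\lambda^{-1}$ define in the $2k+3$ original parameters.
The generic field $K_1$ of \cite{HO} is obtained by solving for the $A_j$,
which involves division by $\delta$. Accordingly we let $K_1$ be the function
field of any component on which $\delta$ does not vanish identically. From
now on
\[
K=K_1(q,\sigma).
\]

\begin{lemma}\label{indep}
The rescaled parameters $p_0,\ldots,p_{k-1}$ and $q$ are algebraically
independent over $\CC$.
\end{lemma}
\begin{bew}
Let $F=\CC(q,p_0,\ldots,p_{k-1})$. Apply $X$ to $f(Y)=0$ by means of
(\ref{xyj}) and expand in the basis $Y^{-1},\ldots,Y^{-k}$. The coefficient of
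$Y^{-s}$ shows that $\delta A_{k-s}$ is an $F$-linear combination of
$1,\lambda,A_0,\ldots,A_{k-s-1}$. Hence all $A_j$ lie in $F+F\lambda$. Then so
does $\lambda^{-1}=\lambda-(1-A_0)\delta$, and $\lambda$ is algebraic over
$F$. Thus $K$ is algebraic over $F(\sigma)$. But every component of our
variety has dimension at least $(2k+3)-(k+1)=k+2$.
\end{bew}

\begin{lemma}\label{base}
We have $\omega X=\lambda\omega$ and
$\lambda p_0\cdots p_{k-1}\in\pm q^{\ZZ}$.
\end{lemma}
\begin{bew}
The operators $Y$ and $e$ are symmetric for the form
$\langle u,v\rangle=\omega(uv)$. Choose a basis $v_i$ of $V$ with
$Yv_i=p_iv_i$. By (\ref{cons}),
\[
(p_ip_j-1)\langle Xv_i,v_j\rangle=\delta\langle(e-1)v_i,v_j\rangle.
\]
Since $p_ip_j\neq1$, the operator $X$ is symmetric too. So
$\omega(Xv)=\langle v,X1\rangle=\lambda\omega(v)$.

Now $eX=\lambda e=Xe$, so $X$ commutes with $YXY=X-\delta+\delta e$.
Therefore $(XY)^2=(YX)^2$ commutes with $Y$. It sends $1$ to
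$\lambda(\lambda-\delta+\delta x)=1$, so it is the identity. In particular
$X^{-1}=X-\delta+\delta e$, and Lemma \ref{detlem} applies with $y=Y$.
\end{bew}

\section{The word problem}\label{wordsec}

We only need to reduce words that end in $e_n$. In \cite{HO} this is a
consequence of a normal form for all words. Here it is proved directly.

\begin{satz}\label{word}
For $n\geq1$ we have
\[
B_{n+1}e_n=B_ne_n,\qquad e_nB_ne_n\subset B_{n-1}e_n.
\]
By reversal of words, $e_nB_{n+1}=e_nB_n$, and hence $I_{n+1}=B_ne_nB_n$.
\end{satz}
\begin{bew}
Since $B_{n+1}$ is generated by $B_n$ and $X_n$, we must show that
\[
S=\{b\in B_n\mid X_nbe_n\in B_ne_n\mbox{ and }e_nbe_n\in B_{n-1}e_n\}
\]
is all of $B_n$. For $n=1$ this follows from $e_1Y^je_1=A_je_1$ and
(\ref{rec}), by induction on $j\geq0$. Let $n\geq2$, assume the proposition
for $n-1$, and write $A=B_{n-1}$ and $X=X_{n-1}$. As $A$ commutes with $X_n$
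and $e_n$, the space $S$ is an $A$-bimodule.

The defining relations and (\ref{xxe}) show that $1,X,e_{n-1}\in S$. We claim
that $XaX^{-1}\in S$ for $a\in A$. By induction, $Xae_{n-1}=a'e_{n-1}$ and
$e_{n-1}ae_{n-1}=a''e_{n-1}$ with $a'\in A$ and $a''\in B_{n-2}$. From
(\ref{xxe}) and its reverse we have $X^{-1}e_n=X_ne_{n-1}e_n$ and
$e_nX=e_ne_{n-1}X_n^{-1}$. So
\begin{align*}
X_n\,XaX^{-1}e_n&=X_nXX_n\,ae_{n-1}e_n=XX_nX\,ae_{n-1}e_n\\
&=Xa'X_ne_{n-1}e_n=Xa'X^{-1}e_n,\\
e_n\,XaX^{-1}e_n&=e_ne_{n-1}ae_{n-1}e_n=a''e_n,
\end{align*}
which proves the claim.

By induction $I_n=Ae_{n-1}A\subset S$, so it remains to see that $S$ maps onto
$H_n$. There $X^{-1}=X-\delta$, and thus the image of $S$ contains the
$A$-bimodule
\[
N=A+AXA+AXAXA\subset H_n.
\]
The element $y_n$ commutes with $A$, and in $H_n$ we have
\[
y_n=Xy_{n-1}X,\quad Xy_n=y_{n-1}X+\delta y_n,\quad
XaXy_n=Xay_{n-1}X+\delta Xy_na.
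\]
Read from left to right, these equations show that $Ny_n\subset N$. Also
$Ny_i\subset N$ for $i<n$, and every $X_w$ lies in $A+AXA$. By Theorem
\ref{ak}, $N=H_n$.
\end{bew}

\section{Graphical interpretation and Markov trace}\label{trsec}

Let $T(m,n)$ be the $K$-span of the isotopy classes of unoriented ribbon
tangles in $(\RR^2-\{0\})\times[0,1]$ with $m$ lower and $n$ upper ends,
modulo Kauffman's relations. These are the local forms of
$X_i-X_i^{-1}=\delta(1-e_i)$, $X_ie_i=\lambda e_i$ and $e_i^2=xe_i$. The
elements $X_i$ and $e_i$ are the usual crossing and cup-cap. The element $Y$
is the strand that winds once around the axis, normalised so that
$y_1y_2e_1=e_1$. (It is $\lambda^{-1}$ times the ribbon that lies flat in the
projection plane.)

A link close to the axis can slide along it, so $T(0,0)$ acts centrally on all
tangles. Closing all strands on the right gives $\cl:T(n,n)\to T(0,0)$. We
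have $\cl(uv)=\cl(vu)$ for $u\in T(m,n)$ and $v\in T(n,m)$: close the axis to
a circle in $S^3$, which does not change its complement, and slide $u$ around
this circle. Put $\Theta_j=\cl(Y^j)$, so that $\Theta_0=x$ and
$e_1Y^je_1=\Theta_je_1$.

\begin{theo}[{\cite{Tu}, in the form of \cite[Section 2.4]{GH0}}]
\label{turaev}
$T(0,0)$ is the polynomial algebra over $K$ in $\Theta_1,\Theta_2,\ldots$.
\end{theo}

\begin{de}
The graphical algebra $G_n$ is the quotient of $T(n,n)$ by the relations
$f(Y)=0$ and $\Theta_j=A_j$ for $0<j<k$. They may be applied next to the axis
inside any tangle, with any number of further strands passing on the right.
\end{de}

The relations of $B_n$ hold in $G_n$, which gives a morphism
$\Psi:B_n\to G_n$. The graphical algebra of \cite{HO} is its image, and the
next lemma shows that this is all of $G_n$.

\begin{lemma}\label{onto}
$\Psi$ is surjective.
\end{lemma}
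\begin{bew}
Let $\cl_n:G_n\to G_{n-1}$ close the last strand. For $g\in G_n$ we have
$e_nge_n=\cl_n(g)e_n$, and closing the last two strands of $he_n$ gives $xh$
for $h\in G_{n-1}$. Hence, for $b\in B_n$ and $b'\in B_{n-1}$,
\begin{equation}\label{close}
e_nbe_n=xb'e_n\quad\Longrightarrow\quad\cl_n\Psi(b)=x\Psi(b').
\end{equation}
By Proposition \ref{word}, $\cl_n$ therefore maps $\Psi(B_n)$ into
$\Psi(B_{n-1})$.

Given a tangle in $T(n,n)$, pull its maxima to the top right and its minima to
the bottom right. Up to framing it becomes a braid $\beta\in\ZB_{n+2m}$ whose
last $2m$ ends are joined in adjacent pairs at the top and at the bottom. So
it arises from $\beta e_{n+1}e_{n+3}\cdots e_{n+2m-1}$ by closing the last
$2m$ strands, and it lies in $\Psi(B_n)$.
\end{bew}

\begin{lemma}\label{gzero}
$G_0=K$.
\end{lemma}
\begin{bew}
By Lemma \ref{onto} it suffices to show $G_0\neq0$. Theorem \ref{turaev} gives
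an algebra morphism $\chi:T(0,0)\to K$ with $\chi(\Theta_j)=A_j$ for all
$j\geq0$. We show that it factors through $G_0$.

Equation (\ref{rec}) holds in $T(2,2)$. So $X_1Y^je_1$ is given by
(\ref{xyj}) times $e_1$, with $\Theta_i$ in place of $A_i$. Closing yields
\[
\lambda\Theta_j=\lambda\Theta_{-j}+
\delta\sum_{s=1}^j(\Theta_{j-s}\Theta_{-s}-\Theta_{j-2s})\qquad(j\geq1).
\]
Applying $\omega$ to (\ref{xyj}) and using Lemma \ref{base} yields the same
equation for the $A_i$. The total coefficient of $\Theta_{-j}$ is
$\lambda+\delta(x-1)=\lambda^{-1}\neq0$. By induction, $\chi(\Theta_j)=A_j$
for all $j\in\ZZ$.

Next, $T(1,1)$ is spanned over $T(0,0)$ by the powers of $Y$. To see this,
project radially onto a cylinder around the axis and use induction on the
number of crossings. Modulo diagrams with fewer crossings we may switch
crossings at will. So we may assume that the closed components are nearer to
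the axis than the arc, and that the distance from the axis is monotone along
the arc. Such an arc is isotopic, up to framing, to $Y^j$, where $j$ is its
winding number.

Clearly $\chi$ respects the relations $\Theta_j=A_j$. A link that contains
$f(Y)$ has the form $u\,f(Y)\,v$ with $u\in T(m,0)$ and $v\in T(0,m)$. It equals
$\cl(f(Y)vu)=\cl(f(Y)t)$, where $t\in T(1,1)$ arises from $vu$ by closing all
strands but the first. Write $t=\sum_jt_jY^j$ with $t_j\in T(0,0)$. Then
$\chi$ sends the link to $\sum_j\chi(t_j)\,\omega(f(Y)Y^j)=0$.
\end{bew}

\begin{de}
The Markov trace on $B_n$ is $\tr(b)=x^{-n}\cl\Psi(b)\in G_0=K$.
\end{de}

It is a trace with $\tr(1)=1$, and it is compatible with the maps
$B_n\to B_{n+1}$. For $b\in B_n$, closing the last strand gives
\begin{equation}\label{markov}
\tr(be_n)=x^{-1}\tr(b),\qquad
\tr(bX_n^{\pm1})=x^{-1}\lambda^{\mp1}\tr(b).
\end{equation}
By (\ref{close}) we also have, for $a,b'\in B_{n-1}$,
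\begin{equation}\label{expect}
e_nbe_n=xb'e_n\quad\Longrightarrow\quad\tr(ab)=\tr(ab').
\end{equation}
The case $a=1$ is the recursion by which the trace is defined in \cite{HO}.

\section{The structure theorem}\label{mainsec}

Let $\widehat\Gamma^k_n$ be the set of $k$-tuples of Young diagrams with
$n,n-2,n-4,\ldots$ boxes. Two tuples are {\em neighbours} if they differ by
one box. A Young diagram has one more addable than removable box. So every
$k$-tuple has exactly $k$ more larger than smaller neighbours.

\begin{theo}\label{main}
\begin{enumerate}
\item $B_n$ is split semi-simple and $\Psi:B_n\to G_n$ is an isomorphism. The
simple modules $V_{n,\nu}$ are indexed by $\nu\in\widehat\Gamma^k_n$.
\item The restriction of $V_{n,\nu}$ to $B_{n-1}$ is the direct sum of the
$V_{n-1,\mu}$, where $\mu$ runs through the neighbours of $\nu$ in
$\widehat\Gamma^k_{n-1}$.
\item The trace is faithful. For each tuple $\nu$ there is a non-zero rational
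function $Q_\nu\in K$, independent of $n$, such that every minimal idempotent
of $B_n$ of type $\nu$ has trace $Q_\nu/x^n$.
\end{enumerate}
\end{theo}
\begin{bew}
We use induction on $n$ and prove at the same time that $z_n$ acts on
$V_{n,\nu}$ as $c_\nu$. The case $n=0$ is clear. Assume all statements up to
$n$.

\medskip
{\em Step 1: the structure of $B_{n+1}$.}
If $n=0$, then $B_1=H_1$ and Theorem \ref{ak} gives what is needed. Let
$n\geq1$, $A=B_{n-1}$ and $B=B_n$. Since the trace is faithful on $A$, the map
$A\to B$ is injective. Since it is faithful on $B$, (\ref{markov}) shows that
$b\mapsto be_n$ is injective on $B$. By Proposition \ref{word} and
(\ref{expect}) we have $e_nbe_n=x\epsilon(b)e_n$, with $\epsilon$ as in Lemma
\ref{jones}.

Left multiplication on $B_{n+1}e_n=Be_n\cong B$ commutes with the right action
of $A$. This gives the second of the two maps
\[
B\otimes_AB\longrightarrow I_{n+1}\longrightarrow\End_A(B),\qquad
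b\otimes b'\mapsto x^{-1}be_nb'\mapsto(c\mapsto b\,\epsilon(b'c)).
\]
The first map is onto by Proposition \ref{word}, and the composite is
bijective by Lemma \ref{jones}. So $I_{n+1}\cong\End_A(B)$. An ideal with a
unit is a direct factor, and hence
\[
B_{n+1}\cong\End_A(B)\times H_{n+1}
\]
is split semi-simple.

Theorem \ref{ak} supplies the modules $V_{n+1,\nu}$ with $|\nu|=n+1$, their
restrictions and the action of $z_{n+1}$ on them. The other simple modules are
\[
V_{n+1,\nu}=Be_n\otimes_AV_{n-1,\nu},\qquad\nu\in\widehat\Gamma^k_{n-1}.
\]
As $B$-modules they are induced from $A$, so statement 2 follows by Frobenius
reciprocity. By (\ref{yye}), $z_{n+1}$ acts on them as $c_\nu$. If $\pi\in A$
is a minimal idempotent of type $\nu$, then so is $x^{-1}\pi e_n\in B_{n+1}$,
by Lemma \ref{jones}. Its trace is $x^{-2}\tr(\pi)=Q_\nu/x^{n+1}$. For
$|\nu|=n+1$ we define $Q_\nu$ by the formula in statement 3.

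\medskip
{\em Step 2: the new $Q_\nu$ are non-zero.}
Fix $\mu$ with $|\mu|=n$ and a minimal idempotent $\pi\in B_n$ of type $\mu$.
Let $W$ be the set of neighbours $\nu$ of $\mu$ with $Q_\nu\neq0$. It contains
all smaller neighbours, and we must show that it contains all larger ones.

Write $X=X_{n+1}$, $y=y_{n+1}$ and $e=e_{n+1}$. These elements of $B_{n+2}$
commute with $\pi$. Let $J=\{b\in B_{n+2}\mid\tr(B_{n+2}b)=0\}$, a two-sided
ideal, and let $M$ be the image in $B_{n+2}/J$ of
\[
\pi B_{n+2}e\,\pi=\pi B_{n+1}\pi\,e.
\]
The left side shows that $X,y,e$ act on $M$ by left multiplication. The right
side, which is equal to it by Proposition \ref{word}, gives a basis of $M$ as
follows.

By statement 2 we have $\pi B_{n+1}\pi=\bigoplus_\nu K\pi_\nu$, with
orthogonal minimal idempotents $\pi_\nu$, one for each neighbour $\nu$ of
$\mu$. For $b\in B_{n+2}$ write $eb=eb'$ with $b'\in B_{n+1}$. Then
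\[
\tr(b\pi_\nu e)=\tr(eb'\pi_\nu)=x^{-1}\tr(\pi_\nu b'\pi_\nu)
\]
is a multiple of $\tr(\pi_\nu)$, and it is $x^{-1}\tr(\pi_\nu)$ for $b=1$. So
$\pi_\nu e\in J$ exactly when $Q_\nu=0$. As the $\pi_\nu$ are orthogonal, the
$\pi_\nu e$ with $\nu\in W$ form a basis of $M$. The element
$y=z_{n+1}z_n^{-1}$ acts on $\pi_\nu e$ as $c_\nu/c_\mu$.

We check the hypotheses of Lemma \ref{detlem}. Proposition \ref{word} gives
$\pi eB_{n+1}e\pi\subset\pi B_n\pi e=K\pi e$, and $e\cdot\pi e=x\pi e$ is not
in $J$ because $Q_\mu\neq0$. So $e$ has rank one on $M$. The central element
$z_{n+2}$ acts on $M$ as $c_\mu$ by (\ref{yye}), and so does $z_n$. Hence
$(Xy)^2=z_{n+2}z_n^{-1}$ acts as $1$. The other two hypotheses are defining
relations. Lemmas \ref{detlem} and \ref{base} now give
\[
\prod_{\nu\in W}\frac{c_\nu}{c_\mu}=\det y\;\in\;
\pm q^{\ZZ}\,p_0\cdots p_{k-1}.
\]
By Lemma \ref{indep} we may compare total degrees in the $p_i$. A larger
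neighbour contributes $1$ and a smaller neighbour contributes $-1$. So $W$
contains exactly $k$ more larger than smaller neighbours. The same is true of
the set of all neighbours, and $W$ contains all the smaller ones. Therefore it
contains all the larger ones.

Every $\nu$ with $n+1$ boxes is a neighbour of some such $\mu$. Thus all
weights are non-zero and the trace is faithful on $B_{n+1}$. The kernel of
$\Psi$ is an ideal on which the trace vanishes, so it is zero. By Lemma
\ref{onto}, $\Psi$ is an isomorphism.
\end{bew}

As an illustration of Step 2, take $k=2$ and $\mu=(\Box,\cdot)$. The four
neighbours give the eigenvalues $p_0q^2$, $p_0q^{-2}$, $p_1$ and $p_0^{-1}$,
with product $p_0p_1$. If any of the first three were missing, the product
would have degree less than two.

\begin{bem}\label{descent}
{\rm The roots $q$ and $\sigma$ cause no loss of generality. With the original
generator $Y$ we have $B_n={\rm BB}^k_n(K_1)\otimes_{K_1}K$. Proposition
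\ref{word} consists of inclusions of subspaces, so it holds over $K_1$. By
(\ref{expect}) the trace is then defined over $K_1$. Semi-simplicity,
faithfulness of the trace and injectivity of $\Psi$ all descend to $K_1$. So
${\rm BB}^k_n(K_1)$ is isomorphic to its graphical version, the $K_1$-algebra
generated by the elementary tangles with $Y$ rescaled as in \cite{HO}.

The modules $V_{n,\nu}$ are built from Ariki-Koike modules by the tensor
products of Step 1. They are therefore defined over $K_1(q)$, and the
decomposition, the Bratteli rule and the $Q_\nu$ are valid over this field.
The root $q$ is implicit in any labelling by Young diagrams, since a row and a
column of two boxes are distinguished by the eigenvalues $q$ and $-q^{-1}$ of
$X_1$.}
\end{bem}

\end{document}
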